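# Unattained irredundance and ultraproducts of Boolean algebras

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 An algebra whose irredundance is not attained**

> [For a Mahlo cardinal $\lambda$ we force a Boolean algebra with irredundant subsets of every size below $\lambda$ and none of size $\lambda$, keeping $\lambda$ weakly Mahlo. A condition is a consistent set of equations and inequations, each carrying a level.]

**§2 The inequality for ultraproducts**

> [Reflecting this algebra through one normal ultrafilter and collapsing $\lambda$ already gives $\operatorname{irr}(\prod B_i/D)<|\prod \operatorname{irr}(B_i)/D|$. Inserting Magidor forcing gives the full Theorem 1.7 of [Sh 703], with no use of GCH.]

The inequality is Problem 25 of Monk [M2] (see [M3]). Its consistency is the main theorem of Shelah [Sh 703], which we quote by its arXiv numbering. Magidor and Shelah [MgSh 433] and Shelah and Spinas [ShSi 677] had treated other invariants.

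The plan of §2 (reflect, singularize, collapse) comes from these three papers. The use of Fodor's lemma and of the majority term in 1.3 comes from [Sh 703, 1.3, 2.3], and 1.6 is a variant of [Sh 703, 1.5]. The argument of 1.4 is Easton's [E], and the chain of quotients in 1.1 imitates the derivatives of a scattered space such as the Kunen line.

What is new is the forcing of §1, and the observation that the consistency itself needs no change of cofinality. Our forcing replaces that of [Sh 703], which appears to collapse too much (see 1.7). No lemma of [Sh 703] is used. We do not treat the variant for $\kappa=\aleph_1$ in [Sh 703, §2].

## §1 An algebra whose irredundance is not attained

"Inaccessible" and "Mahlo" have their strong meaning unless we write "weakly".

**1.1 Definition.** Let $\aleph_0\le\mu<\lambda$ with $\lambda$ Mahlo. Let $\Sigma$ be the set of inaccessibles in $(\mu,\lambda)$, and let $\theta_0=\min\Sigma$. A *term* is a Boolean term in the variables $x_\alpha$ $(\alpha<\lambda)$. Its value at $z\in{}^\lambda2$ is written $a(z)$, and $\mathbf 0\in{}^\lambda 2$ is the zero sequence.

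1) A *statement of level* $\theta\in\Sigma$ is either an *equation* $[a=0]_\theta$, where $a$ is a term with $a(\mathbf 0)=0$, or an *inequation* $[a\ne0]_\theta$, where $a$ is any term.

2) Let $p$ be a set of statements. A *$\theta$-point* of $p$ is a $z\in{}^\lambda2$ that vanishes below $\theta$ and satisfies $a(z)=0$ for every $[a=0]_\eta\in p$ with $\eta\le\theta$. A *witness in $p$* for $[a\neq0]_\theta$ is a $\theta$-point $z$ of $p$ with $a(z)=1$.

3) The forcing $\mathbb Q$, ordered by inclusion, consists of the sets $p$ of statements such that:

- (i) each inequation of $p$ has a witness in $p$;
- (ii) for each $\theta\in\Sigma\cup\{\lambda\}$, fewer than $\theta$ statements of $p$ have level $\le\theta$.

4) For generic $G\subseteq\mathbb Q$ and $\theta\in\Sigma$, let $B[\theta]$ be the Boolean algebra presented by the generators $x_\alpha$ $(\alpha<\lambda)$ and the relations

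$$x_\alpha=0\ \ (\alpha<\theta),\qquad\qquad a=0\ \ \bigl([a=0]_\eta\in\textstyle\bigcup G,\ \eta\le\theta\bigr).$$

Put $B=B[\theta_0]$. Every $B[\theta]$ is a quotient of $B$.

By compactness of ${}^\lambda 2$, a set satisfies (i) iff all its finite subsets do. Hence the union of a directed family of at most $\mu$ conditions is a condition, and $\mathbb Q$ adds no $\mu$-sequences. Also, if $[a\ne0]_\theta\in\bigcup G$ then $a\neq0$ in $B[\theta]$: any finitely many of the relations hold at a witness in a suitable member of $G$.

**1.2 Definition.** A subset $X$ of a Boolean algebra $A$ is *irredundant* if no member of $X$ is in the subalgebra generated by the other members. We write $\operatorname{irr}(A)$ for the supremum of the sizes of such sets, and $\operatorname{irr}^+(A)$ for the least cardinal that is not such a size. Further,
$$\operatorname{maj}(a,b,c)=(a\cap b)\cup(a\cap c)\cup(b\cap c).$$

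Irredundance is absolute and has finite character. Choosing one preimage for each member of an irredundant set under a homomorphism gives an irredundant set. So $\operatorname{irr}^+$ does not grow when we pass to a subalgebra or a quotient.

**1.3 Claim.** Let $\tau\le\mu$. For $\beta\in\Sigma$ let $p_\beta\in\mathbb Q$, and let $\bar y_\beta=\langle y_{\beta,\varepsilon}:\varepsilon<\tau\rangle$ be a sequence of terms. Then for some $\beta_0<\beta_1<\beta_2<\beta_3$ in $\Sigma$ the set
$$q=\bigcup_{k<4}p_{\beta_k}\ \cup\ \bigl\{[\,y_{\beta_0,\varepsilon}\,\triangle\,\operatorname{maj}(y_{\beta_1,\varepsilon},y_{\beta_2,\varepsilon},y_{\beta_3,\varepsilon})=0\,]_{\theta_0}:\varepsilon<\tau\bigr\}$$
is a condition. In particular (take $\tau=0$), $\mathbb Q$ is $\lambda$-c.c.

*Proof.* Let $\ell_\beta$ consist of the statements of $p_\beta$ of level $<\beta$. Let $w_\beta$ be the set of indices of the variables in $\ell_\beta$ or $\bar y_\beta$. Both sets have size $<\beta$. Consider the triple formed by $w_\beta\cap\beta$, the order type of $w_\beta$, and the copy of $(\ell_\beta,\bar y_\beta)$ obtained by renaming variables along the collapse of $w_\beta$. It belongs to $V_\beta$, so by Fodor's lemma it is constant on a stationary subset of $\Sigma$.

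Pick $\beta_0<\beta_1<\beta_2<\beta_3$ in this subset and put $\beta_4=\lambda$, arranging that all levels and indices in $p_{\beta_k}$ and $\bar y_{\beta_k}$ are below $\beta_{k+1}$. Replace the subscript $\beta_k$ by $k$. Then:

- $r=w_k\cap\beta_k$ is independent of $k$, and $w_k\setminus r\subseteq[\beta_k,\beta_{k+1})$;
- the increasing bijection $\pi_k:w_0\to w_k$ fixes $r$ and renames $(\ell_0,\bar y_0)$ into $(\ell_k,\bar y_k)$.

So $y_{k,\varepsilon}(\mathbf 0)$ is independent of $k$, and the new equations are statements. Clause (ii) is clear. For (i), note that the new equations hold at $z$ whenever $\bar y_0(z)$ equals at least two of $\bar y_1(z),\bar y_2(z),\bar y_3(z)$.

*Case 1: the inequations of $p_0$ and of $\ell_1,\ell_2,\ell_3$.* Let $z$ be a witness in $p_0$ for an inequation of $p_0$, of level $\theta$; thus $\theta<\beta_1$. Let $z'$ agree with $z$ below $\beta_1$, let $z'(\pi_k(\alpha))=z(\alpha)$ for $\alpha\in w_0$ and $k=1,2,3$, and let $z'$ vanish elsewhere.

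An equation of $q$ of level $\le\theta$ is in $p_0$, or is a renamed equation of $\ell_0$, or is new. It holds at $z'$ in each case, in the last because the four sequences $\bar y_k(z')$ coincide. So $z'$ is a witness in $q$ for the given inequation. If that inequation is in $\ell_0$, then $z'$ also witnesses its copies in $\ell_1,\ell_2,\ell_3$.

*Case 2: the inequations of $p_k\setminus\ell_k$, where $k\ge1$.* Here the level $\theta$ lies in $[\beta_k,\beta_{k+1})$. Take a witness $z$ in $p_k$. It vanishes below $\beta_k$, and we may let it vanish from $\beta_{k+1}$ on.

Let $m\ne k$. Then $z$ vanishes on $w_m$. It also vanishes on the variables of each equation of $p_m$ of level $\le\theta$: for $m<k$ their indices are below $\beta_k$, and for $m>k$ the equation is in $\ell_m$. So these equations hold at $z$, as they do at $\mathbf 0$. Finally $\bar y_m(z)=\bar y_0(\mathbf 0)$ for all three $m\neq k$, one of which is $0$, so the new equations hold too. Thus $z$ is a witness in $q$. $\square_{1.3}$

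**1.4 Claim.** Let $\theta\in\Sigma$. In $V^{\mathbb Q}$, the range of any function from $\theta$ to the ordinals is covered by a set from $V$ that has size $\le\theta$ in $V$.

*Proof.* Let $\theta'$ be the next member of $\Sigma$. Call a pair $(\ell,u)$ of conditions *split* if all levels in $\ell$ are $\le\theta$, all levels in $u$ are $>\theta$, and
$$[a=0]_\eta\in\ell\ \Rightarrow\ [a=0]_{\theta'}\in u .$$
Then $\ell\cup u$ is a condition, since its $\eta$-points are those of $\ell$ for $\eta\le\theta$ and those of $u$ for $\eta>\theta$. Every condition extends to one of this form, because adding the required equations of level $\theta'$ changes no set of $\eta$-points.

Suppose $(\ell,u)$ is split, $\ell\cup u$ forces $\dot f:\theta\to\mathrm{Ord}$, and no extension of it forces a cover as required. By induction on $i<\theta^+$ choose split pairs $(\ell_i,u_i)$, ordinals $\zeta_i<\theta$, and pairwise distinct $\gamma_i$, such that the $u_i$ increase and
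$$\ell_i\cup u_i\Vdash\dot f(\zeta_i)=\gamma_i .$$
This is possible. At step $i$ the set $u'=u\cup\bigcup_{j<i}u_j$ is a condition, as its levels exceed $|i|$. The pair $(\ell,u')$ is split, and $\ell\cup u'$ does not force $\operatorname{ran}\dot f\subseteq\{\gamma_j:j<i\}$.

Let $w_i$ be the set of indices of the variables in $\ell_i$, so $|w_i|<\theta$. Since $\theta^{<\theta}=\theta$, the $\Delta$-system lemma gives $i<j$ with $\zeta_i=\zeta_j$ and $w_i\cap\theta=w_j\cap\theta$, and an increasing bijection $\pi:w_i\to w_j$ that fixes $w_i\cap w_j$ pointwise and renames $\ell_i$ into $\ell_j$.

Given a witness $z$ in $\ell_i$, take $z$ on $w_i$, $z\circ\pi^{-1}$ on $w_j$, and $0$ elsewhere. The result is a witness in $\ell_i\cup\ell_j$ for the same inequation and for its copy. Hence $(\ell_i\cup\ell_j,u_j)$ is a split pair of conditions. Its union forces $\gamma_i=\gamma_j$, a contradiction. $\square_{1.4}$

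**1.5 Claim.** In $V^{\mathbb Q}$:

1) $\lambda$ is weakly Mahlo, and $|\alpha|^\mu<\lambda$ for all $\alpha<\lambda$.

2) $|B|=\lambda$, and $B$ has irredundant subsets of every size $<\lambda$.

3) For $0<\tau\le\mu$, the power ${}^\tau B$ has no irredundant subset of size $\lambda$.

*Proof.* 1) By 1.4, each $\theta\in\Sigma$ that is a limit of members of $\Sigma$ stays regular. These $\theta$ form a stationary subset of $\lambda$. By the $\lambda$-c.c., $\lambda$ stays regular and this set stays stationary. The second assertion holds because no $\mu$-sequences are added.

2) Let $p\in\mathbb Q$ and $\omega\le\nu<\lambda$. Choose $\theta\in\Sigma$ above $\nu$, above $|p|$, and above all levels and indices in $p$. Add to $p$ the statements
$$[x_\alpha\ne0]_\theta,\qquad[x_\alpha\cap x_\gamma=0]_\theta\qquad(\alpha\neq\gamma\text{ in }[\theta,\theta+\nu)).$$
The old inequations keep their witnesses, and the characteristic function of $\{\alpha\}$ witnesses $[x_\alpha\neq0]_\theta$. So we have a condition. It forces these $x_\alpha$ to be nonzero and pairwise disjoint in $B[\theta]$. They are therefore irredundant in $B[\theta]$, and so in $B$. It follows also that $|B|=\lambda$.

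3) Suppose $p$ forces that $\langle\dot y_\beta:\beta\in\Sigma\rangle$ lists an irredundant subset of ${}^\tau B$ without repetition. Choose $p_\beta\supseteq p$ forcing that a sequence of terms $\bar y_\beta\in V$ represents $\dot y_\beta$. The condition $q$ of 1.3 forces $\dot y_{\beta_0}=\operatorname{maj}(\dot y_{\beta_1},\dot y_{\beta_2},\dot y_{\beta_3})$, a contradiction. $\square_{1.5}$

Let $\nu$ be regular and uncountable. A forcing has *precaliber* $\nu$ if every $\nu$-sequence of conditions has a centered subsequence of length $\nu$. Such a forcing is $\nu$-c.c. A union of fewer than $\nu$ centered sets has precaliber $\nu$.

**1.6 Claim.** If $A$ has no irredundant subset of size $\nu$, then no forcing of precaliber $\nu$ adds one.

*Proof.* Suppose $p$ forces that $\langle\dot y_\beta:\beta<\nu\rangle$ lists such a set without repetition. Let $p_\beta$ extend $p$ and force $\dot y_\beta=y_\beta$. Let $\{p_\beta:\beta\in S\}$ be centered, with $|S|=\nu$. Any finitely many $y_\beta$ with $\beta\in S$ are forced by a single condition to be distinct and irredundant, so they are. Thus $\{y_\beta:\beta\in S\}$ is an irredundant set of size $\nu$ in the ground model. $\square_{1.6}$

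**1.7 Remark.** The forcing of [Sh 703, 1.1] has no levels. A condition is a Boolean algebra on an Easton set of generators, none generated by earlier ones. Claim 1.2 there says that no cardinal is collapsed. As far as we can see this is not so, for the following reason.

A condition may contain an independent set $J$ of generators of any size $<\lambda$. Given a stronger condition and $x\in J$, take an unused $\gamma<\theta_0$ and put $x_\gamma=x\cap t$, where $t$ is free over the algebra of that condition. The retraction $t\mapsto0$ shows that no old generator becomes generated by earlier ones. So we get a condition, in which $x$ is the only member of $J$ above $x_\gamma$. By density, a subset of $\theta_0$ is mapped onto $J$.

In 1.1 a large family of equations must have high levels, at which the small generators vanish. This is what makes 1.4 work.

## §2 The inequality for ultraproducts

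We use the following result of Solovay; see [SRK], or [ShSi 677, Lemma 1.3] for a proof sketch.

**2.1 Fact.** If $\mu$ is supercompact, then every set whose transitive closure has size $\le2^\mu$ belongs to $\operatorname{Ult}(V,U)$ for some normal ultrafilter $U$ on $\mu$.

**2.2 Claim.** Assume that $\mu$ is supercompact and stays so after every $({<}\mu)$-directed closed forcing, that $\lambda>\mu$ is Mahlo, and that $\lambda^*=(\lambda^*)^\mu\ge\lambda$. Let $V_1=V^{\mathbb Q}$, and take $B$ to have universe $\lambda$. Let $\mathbb C$ add $\lambda^*$ Cohen subsets of $\mu$, let $V_2=V_1^{\mathbb C}$, and let $\mathbb R=\operatorname{Levy}(\mu^+,{<}\lambda)^V$.

1) In $V_2$, $\mu$ is supercompact, $2^\mu=\lambda^*$, and $\lambda$ is weakly Mahlo.

2) Let $\mathbb M\in V_2$ be a $\mu$-centered forcing of size $\le 2^\mu$ that preserves cardinals. Put $V_3=V_2^{\mathbb M}$ and $V_4=V_3^{\mathbb R}$. Then:

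- (a) $V_3$ and $V_4$ have the same $\mu$-sequences of ordinals;
- (b) the cardinals of $V$ collapsed in $V_4$ are those in $(\mu^+,\lambda)$, and $V_4\models2^\mu=\lambda^*$;
- (c) in $V_4$, the algebra $({}^\tau B)^{V_1}$ has $\operatorname{irr}^+$ equal to $\lambda$, for $0<\tau\le\mu$.

3) In $V_2$, for every $X$ whose transitive closure has size $\le2^\mu$, there are a normal ultrafilter $U$ on $\mu$ with $X\in\operatorname{Ult}(V_2,U)$, a set $Z\in U$, and algebras $A_\xi$ $(\xi\in Z)$ such that $\prod_{\xi\in Z}A_\xi/U\cong B$ and, for $\xi\in Z$:

> $(*)_\xi$  $\xi$ is inaccessible, the universe of $A_\xi$ is a weakly Mahlo cardinal $\nu_\xi$ with $\xi<\nu_\xi\le2^\xi$, and $\operatorname{irr}^+(A_\xi)=\nu_\xi$.

*Proof.* 1) The forcing $\mathbb Q*\mathbb C$ is $({<}\mu)$-directed closed. In $V_1$ we still have $(\lambda^*)^\mu=\lambda^*$, and $\mathbb C$ is $\mu^+$-c.c. Now use 1.5(1).

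2) In $V_1$, $\mathbb R$ is still $\operatorname{Levy}(\mu^+,{<}\lambda)$, so it is $\mu^+$-closed, while $\mathbb C*\mathbb M$ is $\mu^+$-c.c. Easton's lemma gives (a).

By 1.5(1) and the $\Delta$-system lemma, $\mathbb C\times\mathbb R$ has precaliber $\lambda$ in $V_1$. We can reach $V_4$ from $V_1$ by forcing first with $\mathbb C\times\mathbb R$ and then with $\mathbb M$, which remains $\mu$-centered. Both steps have precaliber $\lambda$. So cardinals $\ge\lambda$ survive, and (c) follows from 1.5 and 1.6.

Cardinals $\le\mu^+$ survive by (a), and $\mathbb R$ collapses those in $(\mu^+,\lambda)$. Counting nice $\mathbb M$-names gives $2^\mu=\lambda^*$ in $V_3$, hence in $V_4$.

3) By 1.5(2), fix irredundant sets $X_\nu\subseteq B$ of size $|\nu|$, for $\nu<\lambda$. By 2.1, choose $U$ whose ultrapower $N$ contains $X$, $B$ and $\langle X_\nu:\nu<\lambda\rangle$.

In $N$, $\mu$ is inaccessible and $\lambda\le2^\mu$, since $\mathcal P(\mu)\subseteq N$. By downward absoluteness, $N$ sees that $\lambda$ is weakly Mahlo and that $B$ has no irredundant subset of size $\lambda$. The $X_\nu$ then show that $N\models\operatorname{irr}^+(B)=\lambda$. Let $\xi\mapsto A_\xi$ represent $B$, and apply Łoś's theorem. $\square_{2.2}$

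**2.3 Conclusion.** If there is a Mahlo cardinal above a supercompact $\mu$, then in some forcing extension there are a normal ultrafilter $U$ on $\mu$ and Boolean algebras $A_\xi$ with
$$\operatorname{irr}\Bigl(\prod A_\xi/U\Bigr)=\mu^+<\mu^{++}=\Bigl|\prod\operatorname{irr}(A_\xi)/U\Bigr|.$$

*Proof.* Make $\mu$ indestructible by [L]. Take $U$ and the $A_\xi$ from 2.2(3), and let $\mathbb M$ be trivial. By 2.2(2)(a), passing to $V_4$ changes neither the fact that $U$ is a normal ultrafilter, nor $(*)_\xi$, nor the ultraproduct. So the left side is $\operatorname{irr}(B)$, which is $\mu^+$ because $\operatorname{irr}^+(B)=\lambda=\mu^{++}$. The right side is $|\prod\nu_\xi/U|=|B|=\lambda$. $\square_{2.3}$

To move the index set to a prescribed measurable cardinal below $\mu$, we need the basic properties of Magidor forcing ([Mg]; see also [F]).

**2.4 Fact.** Let $\kappa<\mu$ be regular and uncountable. Let $U_i$ $(i<\kappa)$ be normal ultrafilters on $\mu$ with $U_j\in\operatorname{Ult}(V,U_i)$ for $j<i$, and let $Z_i\in U_i$ consist of inaccessibles above $\kappa$. Magidor forcing $\mathbb M$, below a suitable condition, has size $\le 2^\mu$ and preserves cardinals. It adds an increasing continuous sequence $\langle\mu_i:i<\kappa\rangle$ with limit $\mu$ and $\mu_i\in Z_i$.

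A condition fixes $\mu_i$ for finitely many $i$; this finite function is its *stem*. For each other $j$ it gives a set of candidates for $\mu_j$, which belongs to $U_j$ if $j$ is beyond the stem. An extension shrinks these sets and takes new stem values from them. If the stem is defined at $i$, the restriction of the condition to the coordinates $\le i$ is a *lower part at $i$*. At most $2^\xi$ lower parts end with a given value $\xi$.

- (a) Finitely many conditions with the same stem have a common extension. So $\mathbb M$ is $\mu$-centered.
- (b) Given $T_j\in U_j$ $(j<\kappa)$, it is dense to have the $j$-th set of candidates inside $T_j$ for all $j$ beyond the stem. So if $T\in\bigcap_jU_j$, then $\mu_i\in T$ for all large $i$.
- (c) No bounded subset of $\mu_0$ is added. For each $i$, all bounded subsets of $\mu_{i+1}$ lie in one intermediate extension by a $\mu_i$-centered forcing of size $\le2^{\mu_i}$.
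- (d) (The Prikry property above $i$.) For a lower part $s$ at $i$ and a sentence $\varphi$, there is $\bar T\in\prod_{i<j<\kappa}U_j$ such that, if some extension of the condition $s^\frown\bar T$ with lower part $s$ forces $\varphi$, then $s^\frown\bar T$ forces $\varphi$.

**2.5 Theorem.** Suppose

- (a) $\kappa<\chi<\mu$, $\kappa$ is measurable, and $D^*$ is a normal ultrafilter on $\kappa$;
- (b) $\mu$ is supercompact and Laver indestructible;
- (c) $\lambda>\mu$ is Mahlo and $\lambda^*=(\lambda^*)^\mu\ge\lambda$.

Then there is a forcing $\mathbb P$ such that in $V^{\mathbb P}$:

- $(\alpha)$ only cardinals in $(\mu^+,\lambda)$ have been collapsed;
- $(\beta)$ $\chi$ has no new subsets;
- $(\gamma)$ $\mu$ is a strong limit of cofinality $\kappa$, and is the limit of an increasing continuous sequence $\langle\mu_i:i<\kappa\rangle$ of strong limit cardinals;
- $(\delta)$ for $i\le\kappa$ we have cardinals $\mu_i<\lambda_i\le\lambda_i^*=(\lambda^*_i)^{\mu_i}=2^{\mu_i}$, where $(\mu_\kappa,\lambda_\kappa,\lambda^*_\kappa)=(\mu,\lambda,\lambda^*)$;
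- $(\varepsilon)$ for $i\le\kappa$ we have a Boolean algebra $B_i$ with $|B_i|=\operatorname{irr}^+(B_i)=\lambda_i$;
- $(\zeta)$ $\lambda_i$ is weakly Mahlo for $i<\kappa$;
- $(\eta)$ $\lambda=\mu^{++}$;
- $(\theta)$ $B_\kappa=\prod_{i<\kappa}B_i/D^*$, and $\prod_{i<\kappa}\lambda_i/D^*$ has order type $\lambda$. Consequently
$$\operatorname{irr}\Bigl(\prod_{i<\kappa}B_i/D^*\Bigr)=\mu^+<\mu^{++}=\Bigl|\prod_{i<\kappa}\operatorname{irr}(B_i)/D^*\Bigr|.$$

*Proof.* Work in $V_2$. By induction on $i<\kappa$, apply 2.2(3) with $X=\langle U_j:j<i\rangle$ to get $U_i$, $Z_i$ and $\langle A_\xi:\xi\in Z_i\rangle$. The $U_i$ are distinct and $\mu$-complete, so we may shrink the $Z_i$ to be pairwise disjoint and above $\chi$. Let $Z=\bigcup_iZ_i$, and let $E=\prod_{\xi\in Z}A_\xi$, computed in $V_2$. Identifying each $\prod_{\xi\in Z_i}A_\xi/U_i$ with $B$, we get a surjective homomorphism
$$e:E\to({}^\kappa B)^{V_2}=({}^\kappa B)^{V_1},\qquad e(g)=\langle (g\restriction Z_i)/U_i:i<\kappa\rangle .$$

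Let $\mathbb M$ be as in 2.4, and let $\mathbb P=\mathbb Q*((\mathbb C*\mathbb M)\times\mathbb R)$. Thus $V^{\mathbb P}$ is the model $V_4$ of 2.2. For $i<\kappa$ put $B_i=A_{\mu_i}$, $\lambda_i=\nu_{\mu_i}$ and $\lambda_i^*=(2^{\mu_i})^{V_4}$, and define $B_\kappa$ as in $(\theta)$.

Clauses $(\alpha)$ and $(\eta)$, and $(\delta)$ for $i=\kappa$, follow from 2.2(2). Clause $(\beta)$ follows from the closure of $\mathbb Q*\mathbb C$, 2.4(c) and 2.2(2)(a). In particular $D^*$ is still a normal ultrafilter.

$\boxtimes_1$ *Clause $(\gamma)$ holds, and $(\delta),(\varepsilon),(\zeta)$ hold for $i<\kappa$.*

[Why? By 2.2(2)(a) we may argue in $V_3$. In $V_2$ every $\mu_i$ is inaccessible, so $\lambda_i\le 2^{\mu_i}<\mu_{i+1}$. By 2.4(c), $\mu_0$ and each $\mu_{i+1}$ remain strong limit, and hence so do their limits. Again by 2.4(c), all subsets of $\lambda_i$ lie in a $\mu_i$-centered extension of $V_2$. There $\lambda_i$ is still weakly Mahlo, and $\operatorname{irr}^+(B_i)=\lambda_i$ by 1.6. Clause $(\delta)$ follows from $(*)_{\mu_i}$, as $\mathbb M$ preserves cardinals.]

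In $V_4$ define a homomorphism
$$h:E\to B_\kappa,\qquad h(g)=\langle g(\mu_i):i<\kappa\rangle/D^*.$$

$\boxtimes_2$ *The map $h$ is onto.*

[Why? Let $f\in\prod_{i<\kappa}\lambda_i$. Then $f\in V_3$, so it has an $\mathbb M$-name $\dot f$. Work in $V_2$. For each $i$, each lower part $s$ at $i$ ending with a value $\xi$, and each $\gamma<\nu_\xi$, let $\bar T(s,\gamma)$ be given by 2.4(d) for the sentence "$\dot f(i)=\gamma$". For $j<\kappa$, intersect the fewer than $\mu$ sets $T_j(s,\gamma)$ arising from a fixed $\xi$. Let $T_j\in U_j$ be the diagonal intersection of the results over $\xi$. Take $p$ in the generic filter as in 2.4(b) for these $T_j$.

Let $i$ be beyond the stem of $p$. Take $q$ in the generic filter that extends $p$, fixes $\mu_i$, and forces $\dot f(i)=\gamma$, where $\gamma=f(i)$. Let $s$ be its lower part at $i$. For $j>i$, each value of $\mu_j$ that $q$ fixes or allows lies in $T_j$ above $\mu_i$, hence in $T_j(s,\gamma)$. So $q$ extends $s^\frown\bar T(s,\gamma)$, and the latter already forces $\dot f(i)=\gamma$. Its stem is $\langle\mu_j:j\in a_i\cup\{i\}\rangle$ for some finite $a_i\subseteq i$.

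By normality of $D^*$, there is $a$ with $a_i=a$ for $D^*$-almost all $i$. For $i$ above $a$ and $\xi\in Z_i$, let $g(\xi)$ be the $\gamma<\nu_\xi$ such that some condition with stem $\langle\mu_j:j\in a\rangle\cup\{(i,\xi)\}$ forces $\dot f(i)=\gamma$. There is at most one such $\gamma$, by 2.4(a). In all remaining cases let $g(\xi)=0$. Only finitely many $\mu_j$ were used, so $g\in V_2$. Thus $g\in E$ and $h(g)=f/D^*$.]

$\boxtimes_3$ *The algebra $B_\kappa$ is a quotient of $({}^\kappa B)^{V_1}$ and contains a copy of $B$.*

[Why? If $e(g)=0$, then $\{\xi:g(\xi)=0\}$ belongs to every $U_i$, so $h(g)=0$ by 2.4(b). Hence $h=h'\circ e$ for a homomorphism $h'$, which is onto by $\boxtimes_2$. If $e(g)$ is a nonzero constant sequence, then $\{\xi:g(\xi)\ne0\}$ belongs to every $U_i$, so $h(g)\neq0$. Thus $h'$ is one-to-one on the constant sequences.]

By 1.5(1), $({}^\kappa B)^{V_1}$ has size $\lambda$. So $\boxtimes_3$ and 2.2(2)(c) give $|B_\kappa|=\operatorname{irr}^+(B_\kappa)=\lambda$, which is $(\varepsilon)$ for $i=\kappa$.

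Finally, $\prod_i\lambda_i/D^*$ is a well-ordering of size $|B_\kappa|=\lambda$. Given $\gamma_i<\lambda_i$, choose irredundant sets $Y_i\subseteq B_i$ of size $|\gamma_i|$. By Łoś's theorem, $\prod_iY_i/D^*$ is irredundant in $B_\kappa$, so $|\prod_i\gamma_i/D^*|<\lambda$. Hence the order type is $\lambda$. For $i<\kappa$ we have $\operatorname{irr}(B_i)=\lambda_i$, since $\lambda_i$ is a limit cardinal. On the other hand $\operatorname{irr}(B_\kappa)=\mu^+$, since $\lambda=\mu^{++}$. This proves $(\theta)$. $\square_{2.5}$

**2.6 Remark.** Theorem 2.5 is [Sh 703, 1.7], without its hypotheses of GCH and of a guessing function. Clause $(\zeta)$ there also calls $\lambda_i$ strongly inaccessible. That cannot be meant in $V^{\mathbb P}$, since $(\delta)$ gives $\mu_i<\lambda_i\le2^{\mu_i}$. The proof there asserts "weakly Mahlo" (its $\boxtimes_5$), as we do.
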